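\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\en}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\W}{{\mathcal W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[A discrete McCann condition]{A McCann-type condition for semidiscrete nonlinear Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The entropy of a finite-difference scheme for nonlinear Fokker-Planck equations is shown to be displacement $\lambda$-convex, with explicit constants that involve no discrete gradients of the density and stay bounded under mesh refinement. In one space dimension, concave nonlinearities and convex potentials are treated. On $d$-dimensional grids, displacement convexity is proved for the fast-diffusion nonlinearity $s^\alpha$ with $1-1/(3d)\le\alpha\le 1$, and it is shown to fail for $\alpha<1-2/d$. The key idea is to compare the Hessian with that of a linear problem, evaluated at a modified density.
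\end{abstract}

\maketitle

\section{Introduction}

A functional is displacement convex if it is convex along the geodesics of a transportation metric. The notion goes back to McCann \cite{Mcc97}, whose condition on the internal energy of $\pa_t\rho=\Delta\rho^\alpha$ in $\R^d$ reads $\alpha\ge 1-1/d$. Under this condition, the equation generates a contraction in the Wasserstein space, and confinement leads to explicit decay rates \cite{AGS05,Ott01}. This paper is devoted to the question whether a condition of this kind, linking the nonlinearity to the dimension, survives a spatial discretization. We consider the equation
\begin{equation}\label{1.fp}
  \pa_t\rho=\diver\big(\na\phi(\rho)+\phi(\rho)\na V\big),\quad x\in(0,1)^d,\ t>0,
\end{equation}
with no-flux boundary conditions, and we begin with what is known.

Equation \eqref{1.fp} is a gradient flow for the transportation metric with mobility $\phi(\rho)$; see \cite{DSZ16} for the relation to zero-range processes. For $V=0$, Carrillo, Lisini, Savar\'e, and Slep\v{c}ev \cite{CLSS10} found a generalized McCann condition, which becomes $d/(d+1)\le\alpha\le1$ if $\phi(s)=s^\alpha$ and $d\ge2$. They also argued that the potential energy alone is not semiconvex for nonlinear mobilities. Liero and Mielke \cite{LiMi13} and Zinsl and Matthes \cite{ZiMa15} showed that diffusion can compensate for this defect, at the price of a constant depending on $\na V$.

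On finite sets, suitable metrics were introduced in \cite{CHLZ12,Maa11,Mie13}. Mielke \cite{Mie13} proved mesh-independent convexity for linear one-dimensional Fokker-Planck equations, and the tensorization theorem of Erbar and Maas \cite{ErMa12} extends such bounds to product grids. Further linear Markov chains were treated by Bochner-type identities \cite{FaMa16} and by couplings \cite{Ped23}.

Much less is known in the nonlinear case, where tensorization is not available. Erbar and Maas \cite{ErMa14} gave a one-dimensional counterexample to displacement convexity for discrete porous-medium equations. Erbar, Fathi, and Schlichting \cite{EFS20} developed a curvature theory for nonlinear Markov chains and obtained bounds for mean-field models such as Curie-Weiss and zero-range dynamics. The work closest to ours is that of Carrillo, J\"ungel, and Santos \cite{CJS}. With $h=1/n$, $w=e^{-V}$, and $x\sim y$ denoting neighbors in the grid $\{0,h,\ldots,1\}^d$, their scheme (for $d=1$) is
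\begin{equation}\label{1.dfp}
  \pa_t\rho_x=\frac{1}{h^2}\sum_{y\sim x}\kappa_{xy}(u_y-u_x),\quad
  u_x=\frac{\phi(\rho_x)}{w_x},\quad \kappa_{xy}=\sqrt{w_xw_y}.
\end{equation}
It is the gradient flow of the entropy
\begin{equation}\label{1.en}
  \en(\rho)=\sum_x\big(f(\rho_x)+\rho_xV(x)\big),\quad f'=\log\phi,
\end{equation}
for the metric induced by the logarithmic mean of $u_x$ and $u_y$. For $d=1$, concave increasing $\phi$, and $V(x)=\gamma x^2/2$, Theorem 3 in \cite{CJS} bounds the Hessian of $\en$ at $\rho$ from below by
\begin{equation}\label{1.cjs}
  \gamma_h\min_x\phi'(\rho_x)-2\gamma\cosh(\gamma h)\max_x|\na_h\phi'(\rho_x)|,\quad
  \gamma_h:=\frac{2}{h^2}\big(1-e^{-\gamma h^2/2}\big),
\end{equation}
where $\na_h$ is the difference quotient. This quantity depends on the discrete gradient of $\rho$, and for $\phi(s)=s^\alpha$ with $\alpha<1$, its infimum over the state space is $-\infty$. Exponential decay for $V\neq0$ was left open in \cite{CJS}.

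We remove the dependence on the gradient and pass to arbitrary dimensions. Let $V(x)=\sum_jV_j(x_j)$ with $0\le\gamma\le V_j''\le\Gamma$ and $|V_j'|\le A$, and let $M=\sum_x\rho_x$ be the total mass ($M=1$ in \cite{CJS}). Our results are the following.

If $d=1$ and $\phi$ is concave, then $\en$ is displacement $\lambda_h$-convex with
$$
  \lambda_h=\inf_{0<s\le M}\bigg(\gamma_h\phi'(s)-\frac{A_h^2}{8}\,\frac{\phi(s)|\phi''(s)|}{\phi'(s)}\bigg),\quad A_h=A+O(h),
$$
whenever this number is finite (Theorem \ref{thm.1d}). The proof also yields \eqref{1.cjs}.

Our main result concerns $d\ge2$ and $\phi(s)=s^\alpha$ (Theorem \ref{thm.main}). If
\begin{equation}\label{1.mc}
  1-\frac{1}{3d}\le\alpha\le1,
\end{equation}
then $\en$ is displacement convex on every grid for $V=0$. For confining potentials and $hA\le1/50$, it is displacement $\lambda_h$-convex with
$$
  \lambda_h=\alpha M^{\alpha-1}\big(\gamma_h-(d-1)(1-\alpha)(\Gamma+80A^2)\big),
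$$
provided that $\lambda_h\ge0$. To our knowledge, this is the first displacement convexity result for a nonlinear diffusion on multidimensional grids that is uniform in the mesh size. For $\alpha=1$, both theorems give Mielke's constant $\gamma_h$. They imply contractivity and, if the constants are positive, exponential decay at a mesh-independent rate (Corollary \ref{coro}).

The order $1/d$ in \eqref{1.mc} is optimal: on fine grids, $\en$ is not $\lambda$-convex for any $\lambda$ if $\alpha<d(d-2)/(d^2-2)$, and in particular if $\alpha<1-2/d$. The concavity of $\phi$ and a restriction on the size of $\na V$ are needed as well (Proposition \ref{prop.nec}). We do not determine the exact threshold. The range \eqref{1.mc} is smaller than the continuous one of \cite{CLSS10}, and for $d\ge2$, we cover only powers and certain mixtures of them.

The paper is structured as follows. Section \ref{sec.dc} contains the setting and an identity for the Hessian. The one-dimensional case is treated in Section \ref{sec.1d}, and the main result is proved in Section \ref{sec.md}. Counterexamples are given in Section \ref{sec.nec}. Appendix \ref{sec.mean} collects inequalities for the logarithmic mean, and Appendix \ref{sec.time} deals with the large-time behavior.

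\section{Displacement convexity}\label{sec.dc}

Throughout the paper, $\phi\in C^2(0,\infty)$ satisfies $\phi>0$ and $\phi'>0$, and
\begin{equation}\label{2.V}
  V(x)=\sum_{j=1}^dV_j(x_j),\quad V_j\in C^2([0,1]),\quad V_j''\ge\gamma\ge0,\quad |V_j'|\le A.
\end{equation}
We set $\tau=hA/2$. For $M>0$, let $X_n$ be the set of positive grid functions $\rho$ with $\sum_x\rho_x=M$, and let $\langle\cdot,\cdot\rangle$ be the Euclidean inner product. We denote by $\E_j$ the set of edges parallel to the unit vector $e_j$ and put $\E=\bigcup_j\E_j$. Each edge $xy$ is counted once, and {\em its endpoints are labeled such that $\rho_x\le\rho_y$}.

Let $\Lambda(s,t)=(s-t)/(\log s-\log t)$ be the logarithmic mean. For $x\sim y$ and a grid function $\psi$, we write
\begin{align*}
  &p_x=\phi'(\rho_x),\quad \Lambda_{xy}=\Lambda(u_x,u_y),\quad \theta_{xy}=\pa_1\Lambda(u_x,u_y),\quad \xi_{xy}=\psi_y-\psi_x,\\
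  &q_{xy}=\sqrt{w_y/w_x}\in[e^{-\tau},e^\tau],\quad L_j\psi_x=\sum_{y=x\pm he_j}q_{xy}(\psi_y-\psi_x),\quad L=\sum_{j=1}^dL_j,
\end{align*}
where only points $y$ of the grid enter the sum. In sums over edges, we often drop the index $xy$ of $\kappa$, $\Lambda$, and $\xi$. The Onsager operator is the symmetric matrix $K(\rho)$ defined by
$$
  \langle K(\rho)\psi,\psi\rangle=\frac{1}{h^2}\sum_{xy\in\E}\kappa\Lambda\xi^2.
$$
Since $D\en(\rho)=\log u$, scheme \eqref{1.dfp} becomes
$$
  \pa_t\rho=b(\rho):=h^{-2}wLu=-K(\rho)D\en(\rho).
$$
The inverse of $K(\rho)$ on vectors with zero sum is a Riemannian metric on $X_n$. Its distance function $\W$ is the transportation metric used in \cite{CJS}, and we adopt the definition of convexity given there.

\begin{definition}[Displacement convexity]
The entropy $\en$ is displacement $\lambda$-convex if every constant speed geodesic $\rho:[0,1]\to X_n$ satisfies
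$$
  \en(\rho(t))\le(1-t)\en(\rho(0))+t\en(\rho(1))-\frac\lambda2t(1-t)\W(\rho(0),\rho(1))^2,\quad t\in[0,1].
$$
It is displacement convex if this holds with $\lambda=0$.
\end{definition}

The following criterion is known \cite{CJS,ErMa12,Mie13}. We recall the argument to fix the form of the Hessian.

\begin{proposition}\label{prop}
The Hessian of $\en$ at $\rho$ in the direction $K(\rho)\psi$ equals $\B(\rho,\psi)=(2h^4)^{-1}\sum_{j,k=1}^dB_{jk}$, where
\begin{equation}\label{2.B}
  B_{jk}=\sum_{xy\in\E_j}\kappa\Big(\xi^2\big(\theta_{xy}p_xL_ku_x+\theta_{yx}p_yL_ku_y\big)
  +2\Lambda\xi\big(p_xL_k\psi_x-p_yL_k\psi_y\big)\Big).
\end{equation}
The entropy is displacement $\lambda$-convex if and only if
\begin{equation}\label{2.BK}
  \B(\rho,\psi)\ge\lambda\langle K(\rho)\psi,\psi\rangle
\end{equation}
for all $\rho\in X_n$ and all $\psi$.
\end{proposition}

\begin{proof}
Geodesics solve $\pa_t\rho=K(\rho)\psi$, $\pa_t\psi=-\frac12\langle DK(\rho)[\,\cdot\,]\psi,\psi\rangle$, and their squared speed is $\langle K(\rho)\psi,\psi\rangle$. Along these curves, $d\en/dt=-\langle b(\rho),\psi\rangle$ and hence,
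$$
  \frac{d^2\en}{dt^2}=\frac12\big\langle DK(\rho)[b(\rho)]\psi,\psi\big\rangle-\big\langle Db(\rho)[K(\rho)\psi],\psi\big\rangle.
$$
As $L$ is symmetric with respect to $w$, we have $\langle Db(\rho)[\zeta],\psi\rangle=h^{-2}\sum_xp_x\zeta_xL\psi_x$. Therefore,
\begin{equation}\label{2.B2}
  \B(\rho,\psi)=\frac{1}{h^4}\sum_xp_x\bigg(\frac12Lu_x\sum_{y\sim x}\kappa_{xy}\theta_{xy}\xi_{xy}^2
  +L\psi_x\sum_{y\sim x}\kappa_{xy}\Lambda_{xy}\xi_{xy}\bigg),
\end{equation}
and sorting by directions gives \eqref{2.B}. The equivalence follows since constant speed geodesics solve the geodesic equations and, conversely, solutions to these equations minimize the length on short intervals.
\end{proof}

Next, we turn the diagonal dominance estimates of \cite{CJS,Mie13} into an identity. The remainder, which is discarded there, will be essential for $d\ge2$. Fix a point $x$ and a direction $j$. Let $u_\pm$, $\psi_\pm$ be the values at $x\pm he_j$, with $u_\pm=u_x$, $\psi_\pm=\psi_x$ if this point lies outside the grid. Set $a_\pm=\psi_\pm-\psi_x$, $\Lambda_\pm=\Lambda(u_x,u_\pm)$, and
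\begin{equation}\label{2.Q}
\begin{aligned}
  R_\pm&=\pa_1\Lambda(u_x,u_\pm)u_\mp+\pa_2\Lambda(u_x,u_\pm)u_x-\Lambda_\mp,\\
  Q_{x,j}&=(\Lambda_++\Lambda_-)(a_++a_-)^2+R_+a_+^2+R_-a_-^2.
\end{aligned}
\end{equation}
By Lemma \ref{lem.Lambda} (iii), $R_\pm\ge0$, so $Q_{x,j}\ge0$. Let $q_\pm$ be the rates from $x$ to $x\pm he_j$. We set $c_{x,j}=q_+q_-$ if both neighbors belong to the grid and $c_{x,j}=e^{-\gamma h^2/2}$ otherwise. Assumption \eqref{2.V}, which includes $\gamma\le2A$, shows that
\begin{equation}\label{2.c}
  e^{-2\tau}\le c_{x,j}\le e^{-\gamma h^2/2}=1-\tfrac12h^2\gamma_h.
\end{equation}
Finally, we associate to an edge $xy$ the numbers
$$
  r=\frac12\log\frac{\phi(\rho_y)}{\phi(\rho_x)}\ge0,\quad \eps=\frac{V(y)-V(x)}{2}\in[-\tau,\tau],\quad
  S=\frac{\Lambda}{\sqrt{u_xu_y}}\ge1,\quad P=p_x-p_y.
$$
Note that $u_y/u_x=e^{2(r+\eps)}$ and that $P\ge0$ if $\phi$ is concave.

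\begin{lemma}\label{lem.diag}
It holds that $B_{jj}=\sum_xp_xw_xc_{x,j}Q_{x,j}+\sum_{xy\in\E_j}\kappa\Lambda\,\omega\,\xi^2$, where
$$
  \omega=2P(S\sinh r-\sinh\eps)+(1-c_{x,j})p_x(e^\eps+Se^{-r})+(1-c_{y,j})p_y(e^{-\eps}+Se^r).
$$
\end{lemma}

\begin{proof}
With $\theta_\pm=\pa_1\Lambda(u_x,u_\pm)$, the point $x$ contributes to $B_{jj}$ the product of $p_xw_x$ and
$$
  J=\sum_\pm q_\pm\theta_\pm a_\pm^2\cdot\sum_\pm q_\pm(u_\pm-u_x)+2\sum_\pm q_\pm\Lambda_\pm a_\pm\cdot\sum_\pm q_\pm a_\pm.
$$
A missing neighbor adds nothing to these sums, so we may define its rate by $q_+q_-=c_{x,j}$. By Lemma \ref{lem.Lambda} (ii), the coefficient of $q_\pm^2$ in $J$ equals
$$
  \big(\theta_\pm(u_\pm-u_x)+2\Lambda_\pm\big)a_\pm^2=\Lambda_\pm(1+\Lambda_\pm/u_x)a_\pm^2,
$$
and the coefficient of $q_+q_-$ equals
$$
  (\Lambda_++\Lambda_-)(a_++a_-)^2+\sum_\pm\big(\theta_\pm(u_\mp-u_x)-\Lambda_+-\Lambda_-\big)a_\pm^2
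  =Q_{x,j}-\sum_\pm\Lambda_\pm\Big(1+\frac{\Lambda_\pm}{u_\pm}\Big)a_\pm^2.
$$
We collect the terms belonging to the edge $xy$ and use $w_xq_{xy}^2=w_y=\kappa e^{-\eps}$ and $w_yq_{yx}^2=w_x=\kappa e^\eps$. The coefficient of $\kappa\Lambda\xi^2$ is
$$
  (p_x-c_{y,j}p_y)e^{-\eps}(1+\Lambda/u_x)+(p_y-c_{x,j}p_x)e^{\eps}(1+\Lambda/u_y).
$$
Since $\Lambda/u_x=Se^{r+\eps}$ and $\Lambda/u_y=Se^{-r-\eps}$, this is $\omega$.
\end{proof}

\section{One-dimensional equations}\label{sec.1d}

The term $PS\sinh r$ in $\omega$ is quadratic in the gradient of $\rho$, while the critical term $P\sinh\eps$ is linear. We absorb the latter by the former, as it is done in the continuous setting in \cite{LiMi13,ZiMa15}.

\begin{theorem}\label{thm.1d}
Let $d=1$ and let $\phi$ be concave. Set $A_h=(2/h)\sinh(hA/2)+2\gamma h$ and
$$
  \lambda_h(\bar\rho)=\inf_{0<s\le\bar\rho}\bigg(\gamma_h\phi'(s)-\frac{A_h^2}{8}\,\frac{\phi(s)|\phi''(s)|}{\phi'(s)}\bigg).
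$$
If $\lambda_h(\bar\rho)$ is finite, then \eqref{2.BK} holds with $\lambda=\lambda_h(\bar\rho)$ for all $\rho\in X_n$ with $\max_x\rho_x\le\bar\rho$. In particular, $\en$ is displacement $\lambda_h(M)$-convex if $\lambda_h(M)$ is finite.
\end{theorem}

For $\phi(s)=s^\alpha$ with $0<\alpha\le1$, we obtain $\lambda_h(\bar\rho)=(\alpha\gamma_h-\frac18(1-\alpha)A_h^2)\bar\rho^{\alpha-1}$, provided that the bracket is nonnegative. If $V(x)=\gamma x^2/2$, the bracket is positive for small $h$ as soon as $\gamma>0$ and $(1-\alpha)\gamma<8\alpha$.

\begin{proof}
By Proposition \ref{prop} and Lemma \ref{lem.diag}, it suffices to show that $\omega\ge2h^2\lambda_h(\bar\rho)$ on every edge. We infer from \eqref{2.c}, $S\ge1$, and the arithmetic-geometric mean inequality that
\begin{equation}\label{3.om}
  \frac\omega2\ge P(r-\sinh\tau)+h^2\gamma_h\sqrt{p_xp_y}.
\end{equation}
Cauchy's mean value theorem, applied to $\phi'$ and $\log\phi$, provides $s\in[\rho_x,\rho_y]$ such that $P=2r\phi(s)|\phi''(s)|/\phi'(s)$. Moreover, $\sqrt{p_xp_y}\ge p_y\ge\phi'(s)-P$. Since $\sinh\tau+h^2\gamma_h\le hA_h/2$, it follows that
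$$
  \frac\omega2\ge h^2\gamma_h\phi'(s)+2r\bigg(r-\frac{hA_h}{2}\bigg)\frac{\phi(s)|\phi''(s)|}{\phi'(s)}.
$$
The inequality $2r(r-hA_h/2)\ge-h^2A_h^2/8$ concludes the proof.
\end{proof}

\begin{remark}\rm
Dropping $Pr\ge0$ in \eqref{3.om} shows that \eqref{2.BK} also holds with
$$
  \lambda=\gamma_h\min_x\phi'(\rho_x)-h^{-1}\sinh(hA/2)\max_x|\na_h\phi'(\rho_x)|.
$$
For $V(x)=\gamma x^2/2$, we have $A=\gamma$ and $h^{-1}\sinh(hA/2)\le\frac\gamma2\cosh(\gamma h)$. Thus, \eqref{3.om} contains the bound \eqref{1.cjs}.
\end{remark}

\section{Multidimensional fast-diffusion equations}\label{sec.md}

For $d\ge2$, the mixed terms $B_{jk}$, $j\neq k$, have to be estimated. They are nonnegative for linear $\phi$, but in general, they need to be controlled by the diagonal terms.

\begin{theorem}\label{thm.main}
Let $d\ge2$ and $\phi(s)=s^\alpha$ with $1-1/(3d)\le\alpha\le1$. In addition to \eqref{2.V}, assume that $V_j''\le\Gamma$, $V_j'(0)\le0\le V_j'(1)$, and $hA\le1/50$. Set
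$$
  \mu_h=\gamma_h-(d-1)(1-\alpha)(\Gamma+80A^2).
$$
Then, for all $\rho\in X_n$ and all $\psi$,
\begin{equation}\label{4.main}
  \B(\rho,\psi)\ge\frac{\mu_h}{h^2}\sum_{xy\in\E}\frac{p_x+p_y}{2}\,\kappa\Lambda\xi^2.
\end{equation}
If $\mu_h\ge0$, then \eqref{2.BK} holds with $\lambda=\lambda_h(\bar\rho):=\alpha\mu_h\bar\rho^{\alpha-1}$ whenever $\max_x\rho_x\le\bar\rho$, and $\en$ is displacement $\lambda_h(M)$-convex. In particular, if $V=0$, then $\en$ is displacement convex for all $n$ and $M$.
\end{theorem}

For $V(x)=\gamma|x|^2/2$, we may take $\Gamma=A=\gamma$. Then $\mu_h$ is positive for small $h$ in the whole range \eqref{1.mc} if $0<\gamma\le1/40$, and for any $\gamma>0$ if $\alpha$ is close to one. We have not optimized the constant $80$.

Two ideas in the proof are borrowed. The function $\eta$ below is a discrete counterpart of the auxiliary function $H$, $H'=(\phi')^2$, of \cite{CLSS10}. Parallel edges are compared by the concavity of $\Lambda$, as in the linear theory \cite{ErMa12}. The failure of the chain rule leaves three defects $Y$, $C$, $Z$ on each edge, and the main work is to control them for arbitrarily rough densities.

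\begin{proof}
We may assume that $\alpha<1$, since the case $\alpha=1$ follows in the limit. Set
$$
  \beta=\frac{1-\alpha}{\alpha},\quad \delta=\frac{\beta}{1-\beta},\quad \nu=(d-1)\delta.
$$
Then $p_x=\alpha(u_xw_x)^{-\beta}$. The assumptions mean that $(3d-1)\beta\le1$ and $\tau\le1/100$, and they imply that
\begin{equation}\label{4.par}
  \beta\le\frac15,\quad \delta\le\frac14,\quad \nu\le\frac13,\quad (d-1)\beta\le\frac{1-2\beta}{3},\quad \nu\le\frac32(d-1)(1-\alpha).
\end{equation}
We introduce $g_x=p_xu_x$ and $\eta_x=(1+\delta)g_x$, and on each edge $xy$,
\begin{equation}\label{4.def}
\begin{aligned}
  m&=\Lambda(\eta_x,\eta_y), & G&=\theta_{xy}g_x+\theta_{yx}g_y, & Y&=(1+\delta)G-m,\\
  C&=\Lambda p_x+\delta g_x-m, & Z&=\Lambda P-\delta(g_y-g_x), &&\\
  T&=2\Lambda SP\sinh r, & \Pi&=\tfrac12(p_x+p_y)\Lambda. &&
\end{aligned}
\end{equation}
By Lemma \ref{lem.Lambda} (iii), $Y\ge0$. We also set $\bar q=2.03\ge2e^\tau$, which bounds the sum of the rates from a point in a given direction.

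{\em Step 1: Comparison of $pL_ku$ and $L_k\eta$.} For $z\sim x$, Young's inequality gives
$$
  \frac{g_z}{g_x}=\Big(\frac{u_z}{u_x}\Big)^{1-\beta}\Big(\frac{w_x}{w_z}\Big)^\beta\le(1-\beta)\frac{u_z}{u_x}+\beta\frac{w_x}{w_z}.
$$
After multiplication by $\eta_x=g_x/(1-\beta)$, this reads as
$$
  \eta_z-\eta_x\le p_x(u_z-u_x)+\delta g_x(w_x/w_z-1).
$$
We have $q_{xz}(w_x/w_z-1)=2\sinh\eps_z$ with $\eps_z=(V(z)-V(x))/2\in[-\tau,\tau]$. If $x$ has two neighbors in direction $k$, the sum of the two numbers $\eps_z$ lies in $[0,\Gamma h^2/2]$. If it has only one, the sign condition on $V_k'$ yields $\eps_z\le\Gamma h^2/4$. In both cases, $\sum_z2\sinh\eps_z\le\Gamma h^2\cosh\tau$ by the mean value theorem. Hence,
\begin{equation}\label{4.eta}
  p_xL_ku_x\ge L_k\eta_x-\delta\Gamma h^2\cosh(\tau)g_x.
\end{equation}

{\em Step 2: Mixed terms.} Let $j\neq k$. For $xy\in\E_j$, let $x'y'$ run through the edges obtained from $xy$ by the translations $\pm he_k$. We write $\xi'=\psi_{y'}-\psi_{x'}$ and $m'=\Lambda(\eta_{x'},\eta_{y'})$. Since $V$ is separable, $q:=q_{xx'}=q_{yy'}$. Consequently, $L_k\psi_x-L_k\psi_y=\sum_{x'y'}q(\xi-\xi')$, and the weight $\kappa q=(w_xw_yw_{x'}w_{y'})^{1/4}$ is symmetric in the two edges. The definitions of $C$ and $Z$ give
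$$
  \Lambda(p_xL_k\psi_x-p_yL_k\psi_y)=(m+C)(L_k\psi_x-L_k\psi_y)+ZL_k\psi_y-\delta(g_xL_k\psi_x-g_yL_k\psi_y).
$$
We insert this identity and \eqref{4.eta} into \eqref{2.B} and sum by parts in the term involving $g_xL_k\psi_x-g_yL_k\psi_y$:
$$
  B_{jk}\ge I_1+I_2+I_3-\delta\Gamma h^2\cosh(\tau)\sum_{xy\in\E_j}\kappa G\xi^2,
$$
where
\begin{align*}
  I_1&=\sum_{xy\in\E_j}\sum_{x'y'}\kappa q\Big(\xi^2\big(\theta_{xy}(\eta_{x'}-\eta_x)+\theta_{yx}(\eta_{y'}-\eta_y)\big)+2(m+C)\xi(\xi-\xi')\Big),\\
  I_2&=2\sum_{xy\in\E_j}\kappa Z\xi L_k\psi_y,\qquad I_3=-2\delta\sum_xw_xg_xL_j\psi_xL_k\psi_x.
\end{align*}
By Lemma \ref{lem.Lambda} (iii), $\theta_{xy}\eta_{x'}+\theta_{yx}\eta_{y'}\ge m'$, while $\theta_{xy}\eta_x+\theta_{yx}\eta_y=m+Y$. Using $2\xi(\xi-\xi')=(\xi-\xi')^2+\xi^2-(\xi')^2$, we find that
$$
  I_1\ge\sum_{xy\in\E_j}\sum_{x'y'}\kappa q\Big(m'\xi^2-m(\xi')^2-Y\xi^2+m(\xi-\xi')^2+2C\xi(\xi-\xi')\Big).
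$$
The first two terms cancel in the sum, by the symmetry of $\kappa q$. Completing the square in the last two terms leads to
$$
  I_1\ge-\bar q\sum_{xy\in\E_j}\kappa\Big(Y+\frac{C^2}{m}\Big)\xi^2.
$$
The weights $\kappa$ of the edges in $\E_j$ that meet at $y$ add up to at most $\bar qw_y$. Thus, by Young's inequality,
\begin{align*}
  I_2&\ge-\sum_{xy\in\E_j}\kappa\frac{4\bar qZ^2}{\delta g_y}\xi^2-\frac\delta4\sum_xw_xg_x(L_k\psi_x)^2,\\
  I_3&\ge-\delta\sum_xw_xg_x\big((L_j\psi_x)^2+(L_k\psi_x)^2\big).
\end{align*}
We sum over all pairs $j\neq k$ and add the identities of Lemma \ref{lem.diag}:
\begin{equation}\label{4.sum}
  2h^4\B\ge\sum_{x,j}p_xw_x\Big(c_{x,j}Q_{x,j}-\frac94\nu u_x(L_j\psi_x)^2\Big)+\sum_{xy\in\E}\kappa\big(\Lambda\omega-(d-1)U\big)\xi^2,
\end{equation}
where
$$
  U=\bar q\bigg(Y+\frac{C^2}{m}+\frac{4Z^2}{\delta g_y}\bigg)+\delta\Gamma h^2\cosh(\tau)G.
$$

{\em Step 3: Vertex terms.} We claim that
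\begin{equation}\label{4.lap}
  u_x(L_j\psi_x)^2\le\frac43c_{x,j}Q_{x,j}+49\tau^2\sum_{y=x\pm he_j}q_{xy}\Lambda_{xy}\xi_{xy}^2.
\end{equation}
Observe that $\frac43c_{x,j}\ge1.3$ by \eqref{2.c}. If $x$ has one neighbor in direction $j$, then $|L_j\psi_x|\le e^\tau|a_++a_-|$, and the claim follows from Lemma \ref{lem.three} (i). Otherwise, we may assume by symmetry that $\Lambda_+\ge\Lambda_-$. We write $L_j\psi_x=q_-(a_++a_-)+(q_+-q_-)a_+$ and apply both parts of Lemma \ref{lem.three}:
$$
  \sqrt{u_x}\,|L_j\psi_x|\le(e^\tau+2\sinh\tau)\sqrt{Q_{x,j}}+2\sinh(\tau)\sqrt{2\Lambda_+}\,|a_+|.
$$
Then \eqref{4.lap} follows from $(a+b)^2\le\frac65a^2+6b^2$, since $\frac65(e^\tau+2\sinh\tau)^2\le1.3$ and $48\sinh^2\tau\le49\tau^2q_+$.

Because of \eqref{4.lap} and $3\nu\le1$, the first sum in \eqref{4.sum} is bounded from below by
\begin{equation}\label{4.vert}
  -\frac94\cdot49\,\nu\tau^2\sum_{xy\in\E}\kappa(p_x+p_y)\Lambda\xi^2\ge-56\nu h^2A^2\sum_{xy\in\E}\kappa\Pi\xi^2.
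\end{equation}

{\em Step 4: Edge terms.} Lemma \ref{lem.edge} and $\beta^3/\delta=\beta^2(1-\beta)$ show that
\begin{align*}
  (d-1)U&\le\bar q\Big(\frac\nu4+(d-1)\beta(1-\beta)(1.1+4.6\beta)\Big)T\\
  &\phantom{xx}{}+\nu h^2\big(\bar q(12\delta+16.8)A^2+1.02\,\Gamma\big)\Pi.
\end{align*}
For $0\le\beta\le1/5$, it holds that $(1-2\beta)(1-\beta)(1.1+4.6\beta)\le1.1+1.3\beta-9\beta^2\le1.15$. By \eqref{4.par}, the coefficient of $T$ is therefore at most $2.03\,(1/12+1.15/3)\le0.95$, and
\begin{equation}\label{4.U}
  (d-1)U\le0.95\,T+\nu h^2(41A^2+1.02\,\Gamma)\Pi.
\end{equation}
It remains to estimate $\omega$. Since $p_x/p_y=e^{2\beta r}$, $S\ge1$, and $(1-\beta)/2\ge\beta$,
\begin{align*}
  p_x(e^\eps+Se^{-r})+p_y(e^{-\eps}+Se^r)&\ge2\sqrt{p_xp_y}\big(1+\cosh((1-\beta)r)\big)\\
  &\ge4\sqrt{p_xp_y}\cosh(\beta r)=2(p_x+p_y).
\end{align*}
Together with \eqref{2.c}, this gives $\Lambda\omega\ge T-2\Lambda P\sinh\tau+2h^2\gamma_h\Pi$. Furthermore, $T\ge2r\Lambda P$ and $\Lambda P=2\tanh(\beta r)\Pi\le2\beta r\Pi$, so that
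$$
  \frac{T}{20}-2\Lambda P\sinh\tau\ge-4\beta\Pi\max_{r\ge0}r\Big(\sinh\tau-\frac{r}{20}\Big)=-20\beta\sinh^2(\tau)\Pi\ge-6\nu h^2A^2\Pi.
$$
Inserting these bounds, \eqref{4.vert}, and \eqref{4.U} into \eqref{4.sum}, we arrive at
$$
  2h^4\B\ge h^2\big(2\gamma_h-\nu(1.02\,\Gamma+103A^2)\big)\sum_{xy\in\E}\kappa\Pi\xi^2.
$$
The last inequality in \eqref{4.par} now gives \eqref{4.main}. The remaining statements follow from $p_x\ge\alpha\bar\rho^{\alpha-1}$ and Proposition \ref{prop}.
\end{proof}

\begin{remark}\rm
The proof applies to all positive $u$ and to $p=c(uw)^{-\beta}$ with any $c>0$. Moreover, both sides of \eqref{4.main} are linear in $p$ for fixed $u$. Hence, \eqref{4.main} holds with $\alpha=1/(1+\beta_0)$ in the definition of $\mu_h$ whenever
$$
  \phi'(s)=\int_{[0,\beta_0]}\phi(s)^{-\beta}d\pi(\beta),\quad \beta_0\le\frac{1}{3d-1},
$$
for a finite positive measure $\pi$. An example is $\phi'=1+\phi^{-\beta_0}$. In this case, $p\ge1$, and if $\mu_h\ge0$, then $\en$ is displacement $\mu_h$-convex for every mass $M$.
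\end{remark}

\section{Counterexamples}\label{sec.nec}

We show that the restrictions on the sign of $\phi''$, on the exponent, and on the size of the potential cannot be dropped.

\begin{proposition}\label{prop.nec}
{\rm (i)} Let $V=0$, $M=h^{-d}$, and $\phi''(s_0)>0$ for some $s_0>0$. Given $\lambda\in\R$, the entropy is not displacement $\lambda$-convex if $h$ is sufficiently small.

{\rm (ii)} Let $V=0$, $d\ge3$, and $\phi(s)=s^\alpha$ with $0<\alpha<d(d-2)/(d^2-2)$. If $h$ is sufficiently small, there are no $M>0$ and $\lambda\in\R$ for which $\en$ is displacement $\lambda$-convex.

{\rm (iii)} The conclusion of {\rm (ii)} also holds if $d=1$, $\phi(s)=s^\alpha$ with $0<\alpha<1$, and $V(x)=\gamma x^2/2$ with sufficiently large $\gamma$.
\end{proposition}

\begin{proof}
Let $\psi$ be smooth with $\na\psi$ compactly supported in $(0,1)^d$, let $\rho$ be smooth and positive near this support, and set $v=\phi(\rho)$. We restrict these functions to the grid. A Taylor expansion in \eqref{2.B2}, using $\pa_1\Lambda(s,s)=1/2$, shows that, as $h\to0$, $h^d\langle K\psi,\psi\rangle\to\int v|\na\psi|^2dx$ and
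$$
  h^d\B\to\B_0:=\int\phi'(\rho)\Big(\frac12\diver(\na v+v\na V)|\na\psi|^2+\diver(v\na\psi)(\Delta\psi-\na V\cdot\na\psi)\Big)dx.
$$
Only the values of $\rho$ within distance $2h$ of the support of $\na\psi$ enter $\B$ and $\langle K\psi,\psi\rangle$. If their sum is less than $M$, they can be completed to an element of $X_n$.

(i) Let $\psi\neq0$ be supported in a small ball, and let $\rho=s_0+a\sin(kx_1)$ with $a>0$ so small that $\rho>0$ and $\phi''(\rho)>0$. The mass condition holds if the ball is small enough. An integration by parts gives
$$
  \B_0=-\frac12\int\phi'(\rho)\phi''(\rho)|\na\rho|^2|\na\psi|^2dx+O(k)\to-\infty\quad\mbox{as }k\to\infty,
$$
while $\int v|\na\psi|^2dx$ stays bounded. Thus, \eqref{2.BK} fails for some large $k$ and all small $h$.

For (ii) and (iii), it suffices to achieve $\B_0<0$. Indeed, in this case $\B<0$ for small $h$. Replacing $\rho$ by $t\rho$ multiplies the quotient $\B/\langle K\psi,\psi\rangle$ by $t^{\alpha-1}$. As $t\to0$, the quotient tends to $-\infty$, and the mass condition is met. Let $\beta=(1-\alpha)/\alpha$, so that $\phi'(\rho)=\alpha v^{-\beta}$.

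(ii) Let $z$ be the distance to the center of the cube. We choose $v=z^{-k}$ and a radial function $\psi$ with $\psi'(z)=z^a\chi(z)$, where $2a=k(1-\beta)+2-d$. Where $\chi=1$, the integrand of $\B_0$ equals
$$
  \alpha z^{-d}\Big(\frac k2(k-d+2)+(a+d-1-k)(a+d-1)\Big)=\frac{\alpha}{4z^d}\Big((1+\beta^2)k^2-2(d-2+\beta d)k+d^2\Big).
$$
This is negative for some $k$ if $(d-2+\beta d)^2>(1+\beta^2)d^2$, that is, if $\beta d(d-2)>2(d-1)$. The latter is our assumption on $\alpha$. Let $\chi(z)=\chi_0(z/z_0)\chi_1(z)$ with fixed smooth cut-off functions such that $\chi$ is supported in $[z_0,1/4]$ and equals one on $[2z_0,1/8]$. By scaling, the two transition layers contribute amounts independent of $z_0$. The region in between contributes a negative multiple of $\log(1/(16z_0))$. Hence, $\B_0<0$ for small $z_0$.

(iii) Fix $0\neq\chi\in C_c^\infty(0,1)$, and set $v=e^{kV}$ and $\psi'=e^{-(1-\beta)kV/2}\chi$. The exponential factors in $\B_0$ cancel, and
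$$
  \B_0=\alpha\gamma^2\Big(\frac{1+\beta^2}{4}k^2-\frac\beta2k\Big)\int_0^1x^2\chi^2dx+O(\gamma)\quad\mbox{as }\gamma\to\infty.
$$
The bracket is negative for $k=\beta/(1+\beta^2)$.
\end{proof}

\begin{appendix}

\section{Properties of the logarithmic mean}\label{sec.mean}

\begin{lemma}\label{lem.Lambda}
Let $s$, $t$, $a$, $b>0$, and let $\Lambda$ and its derivatives be evaluated at $(s,t)$ unless indicated otherwise. Then
\begin{align*}
  {\rm (i)}\quad&\Lambda=\int_0^1s^{1-\vartheta}t^\vartheta d\vartheta\ge\sqrt{st},\\
  {\rm (ii)}\quad&(t-s)\pa_1\Lambda=\frac{\Lambda^2}{s}-\Lambda,\quad \pa_1\Lambda+\pa_2\Lambda=\frac{\Lambda^2}{st},\\
  {\rm (iii)}\quad&\Lambda(a,b)\le a\,\pa_1\Lambda+b\,\pa_2\Lambda,\\
  {\rm (iv)}\quad&\pa_2\Lambda\ge\frac16+\frac{s}{3\Lambda}\quad\mbox{if }t\le s.
\end{align*}
\end{lemma}

\begin{proof}
Properties (i)--(iii) are standard \cite{ErMa12,Mie13}. The first two follow by direct computation, and (iii) holds because $\Lambda$ is concave and homogeneous of degree one. For (iv), let $z=\log(s/t)\ge0$. Then
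$$
  \pa_2\Lambda=\int_0^1(1-\vartheta)e^{\vartheta z}d\vartheta\ge\frac12+\frac z6+\frac{z^2}{24},\quad
  \frac s\Lambda=\frac z2+\frac z2\coth\frac z2\le1+\frac z2+\frac{z^2}{12},
$$
and (iv) follows by comparing the coefficients.
\end{proof}

The next lemma shows that $Q_{x,j}$ controls the second difference of $\psi$ with weight $u_x$, however small the neighboring values of $u$ are.

\begin{lemma}\label{lem.three}
The form $Q=Q_{x,j}$ defined in \eqref{2.Q} satisfies
$$
  {\rm (i)}\ \ u_x(a_++a_-)^2\le Q,\qquad {\rm (ii)}\ \ u_xa_+^2\le Q+2\Lambda_+a_+^2\quad\mbox{if }\Lambda_+\ge\Lambda_-.
$$
\end{lemma}

\begin{proof}
By homogeneity, we may assume that $u_x=1$. If $\Lambda_\pm<1$, then $u_\pm<1$, and Lemma \ref{lem.Lambda} (iv) gives
\begin{equation}\label{a.R}
  R_\pm\ge\frac16+\frac{1}{3\Lambda_\pm}-\Lambda_\mp.
\end{equation}

(i) There is nothing to prove unless $t:=1-\Lambda_+-\Lambda_->0$. For $0<s<1$,
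$$
  s+\frac{1}{3s}-\frac56-(1-s)^2=\frac{(3s-1)^2}{3s}+\frac16-s^2\ge\frac{(3s-1)^2}{3}+\frac16-s^2=2\Big(s-\frac12\Big)^2\ge0.
$$
Therefore, \eqref{a.R} implies that $R_\pm-t\ge(1-\Lambda_\pm)^2$. Since $(1-\Lambda_+)(1-\Lambda_-)\ge t$, the form
$$
  Q-(a_++a_-)^2=(R_+-t)a_+^2-2ta_+a_-+(R_--t)a_-^2
$$
is nonnegative.

(ii) This is obvious if $\Lambda_+\ge1/2$. Otherwise, \eqref{a.R} and $\Lambda_-\le\Lambda_+$ show that $R_++2\Lambda_+\ge\Lambda_++1/(3\Lambda_+)\ge2/\sqrt3>1$.
\end{proof}

\begin{lemma}[Estimates for the defects]\label{lem.edge}
Let $0<\beta\le1/5$ and $\tau\le1/100$. The quantities \eqref{4.def} satisfy $G\le1.01\,\Pi$, $Y\le\delta T/4$, and
$$
  \frac{C^2}{m}\le1.1\beta(1-\beta)T+12\delta^2h^2A^2\Pi,\qquad
  \frac{Z^2}{g_y}\le1.15\beta^3T+4.2\delta^2h^2A^2\Pi.
$$
\end{lemma}

\begin{proof}
For fixed $r$ and $\eps$, all expressions are homogeneous of degree one in $(u_x,u_y)$ and in $(p_x,p_y)$. So we may assume that $u_xu_y=p_xp_y=1$. Let $\sigma=r+\eps$, and define for $t\in[0,1]$ the interpolations between the values at $x$ and $y$,
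$$
  u(t)=e^{(2t-1)\sigma},\quad p(t)=e^{(1-2t)\beta r},\quad g(t)=p(t)u(t).
$$
Integrals without limits are taken over $(0,1)$. We have
$$
  \Lambda=S=\int u\,dt\ge1,\quad N:=\int g\,dt\ge1,\quad m=(1+\delta)N,\quad G=\int\big((1-t)p_x+tp_y\big)u\,dt.
$$
With $\hat p=\int p\,dt$, it holds that $P=2\beta r\hat p=2\sinh(\beta r)\le2\beta\sinh r$. Consequently,
\begin{equation}\label{a.T}
  \Lambda^2P^2\le\beta T,\quad 2r\Lambda P\le T.
\end{equation}
Moreover, $\delta(1-\beta)=\beta$ implies that
\begin{equation}\label{a.g}
  p'=-2\beta rp,\quad \delta g'=(2\beta r+2\delta\eps)g.
\end{equation}
We distinguish two cases. If $\sigma\ge0$, then $u$ is nondecreasing. If $\sigma<0$, then $r\le\tau$ and $|\sigma|\le\tau$, and the oscillation of $u$ is at most $2\sinh\tau\le\Lambda/2$.

{\em Estimate of $G$ and $Y$.} In the first case, Chebyshev's integral inequality gives $G\le\Pi$. In the second case, $G\le p_x\Lambda\le e^{\beta\tau}\Pi$. Since $p$ is convex,
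$$
  0\le(1-t)p_x+tp_y-p(t)\le t(1-t)\big(p'(1)-p'(0)\big)\le\frac{\beta rP}{2}.
$$
Thus, $N\le G\le1.01\,\Pi$ and, by \eqref{a.T}, $Y=(1+\delta)(G-N)\le\delta r\Lambda P/2\le\delta T/4$.

{\em Estimate of $C$.} We use \eqref{a.g} and Fubini's theorem:
\begin{align*}
  C&=\int\big(p(0)-p(t)\big)u(t)dt-\delta\int\big(g(t)-g(0)\big)dt\\
  &=2\beta r\int p(t)\int_t^1\big(u(s)-u(t)\big)ds\,dt-2\delta\eps\int(1-t)g(t)dt.
\end{align*}
In both cases, the modulus of the inner integral is at most $\Lambda$. Hence, $|C|\le\Lambda P+\delta hAN$. The inequality $(a+b)^2\le1.1a^2+11b^2$ leads to
$$
  \frac{C^2}{m}\le(1-\beta)\bigg(\frac{1.1\Lambda^2P^2}{N}+11\delta^2h^2A^2N\bigg),
$$
and we conclude with \eqref{a.T} and $1\le N\le1.01\,\Pi$.

{\em Estimate of $Z$.} Again by \eqref{a.g},
$$
  Z=2\beta rI-2\delta\eps N,\quad\mbox{where }I=\int(\hat p-p)u\,dt=\int(\hat p-p)(u-\Lambda)dt.
$$
In the first case, Chebyshev's inequality and $\hat p\le(p_x+p_y)/2$ show that $0\le I\le(\hat p-p_y)\Lambda\le\Lambda P/2$. In the second case, the second expression for $I$ gives $|I|\le\Lambda P/2$. Hence, $|Z|\le\beta r\Lambda P+\delta hAN$. Now $g_y=e^{(1-\beta)r+\eps}\ge e^{4r/5-\tau}$ and $g_x=1/g_y$, so that
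$$
  \frac{r^2}{g_y}\le e^\tau\max_{r\ge0}r^2e^{-4r/5}=\frac{25}{4}e^{\tau-2}\le0.86,\qquad N\le\max\{g_x,g_y\}\le e^{2\tau}g_y.
$$
We infer from $(a+b)^2\le\frac43a^2+4b^2$ and \eqref{a.T} that
$$
  \frac{Z^2}{g_y}\le\frac43\cdot0.86\,\beta^3T+4e^{2\tau}\delta^2h^2A^2N,
$$
which implies the last claim.
\end{proof}

\section{A priori estimates and large-time behavior}\label{sec.time}

The passage from a Hessian bound to decay and contraction estimates is standard; see \cite{Ott01,OtWe05} and, for nonlinear Markov chains, \cite{EFS20}. Since our constants depend on the density only through its maximum, the maximum principle is the only a priori estimate needed.

\begin{corollary}\label{coro}
Let $\phi(0+)=0$, and let the assumptions of Theorem \ref{thm.1d}, or those of Theorem \ref{thm.main} with $\mu_h\ge0$, hold. Then \eqref{1.dfp} has a global solution in $X_n$ for every $\rho(0)\in X_n$, and there is a unique steady state $\rho^\infty\in X_n$.

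{\rm (i)} Let $\bar\rho=M$, or let $\bar\rho$ satisfy $\phi(\bar\rho)\ge e^{\max V-\min V}\phi(\max_x\rho_x(0))$. If $\lambda_h(\bar\rho)>0$, then
$$
  \en(\rho(t))-\en(\rho^\infty)\le e^{-2\lambda_h(\bar\rho)t}\big(\en(\rho(0))-\en(\rho^\infty)\big),\quad t>0.
$$

{\rm (ii)} If $\lambda_h(M)$ is finite, then any two solutions in $X_n$ satisfy
$$
  \W(\rho(t),\tilde\rho(t))\le e^{-\lambda_h(M)t}\W(\rho(0),\tilde\rho(0)),\quad t>0.
$$
\end{corollary}

\begin{proof}
The function $u$ solves $\pa_tu_x=h^{-2}p_xLu_x$ with $p_x>0$. By the maximum principle, $\min_yu_y(0)\le u_x(t)\le\max_yu_y(0)$. Since the mass is conserved, the solution stays in a compact subset of $X_n$. Thus it is global, and $\rho_x(t)\le\bar\rho$. Steady states are characterized by $u$ being constant. At least one exists in $X_n$, since $\en$ is a strict Lyapunov function on a relatively compact trajectory. It is unique because $\phi$ is increasing and the mass is fixed. In particular, $\rho(t)\to\rho^\infty$ as $t\to\infty$.

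(i) The entropy production $\mathcal I=\langle K(\rho)\log u,\log u\rangle=-d\en/dt$ is the squared norm of the gradient of $\en$. Hence, $d\mathcal I/dt=-2\B(\rho,\log u)\le-2\lambda_h(\bar\rho)\mathcal I$. An integration over $(t,\infty)$ gives $\mathcal I\ge2\lambda_h(\bar\rho)(\en(\rho)-\en(\rho^\infty))$, and Gronwall's lemma yields the claim.

(ii) We transport a $C^1$ curve in $X_n$ by the flow and write its velocity as $K(\rho)\psi$. Its squared speed satisfies
$$
  \frac{d}{dt}\langle K(\rho)\psi,\psi\rangle=-2\B(\rho,\psi)\le-2\lambda_h(M)\langle K(\rho)\psi,\psi\rangle.
$$
Thus, the length of the curve at time $t$ is at most $e^{-\lambda_h(M)t}$ times its initial length. It remains to take the infimum over all curves joining $\rho(0)$ and $\tilde\rho(0)$.
\end{proof}

\end{appendix}

\end{document}
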